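\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\def\eps{\varepsilon}
\def\E{\mathbb E}
\def\Pr{\mathbb P}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}

\begin{document}
\title{Embedding spanning degenerate bipartite graphs of small bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knox and Treglown proved that a robust expander on $n$ vertices with linear minimum degree contains every $n$-vertex bipartite graph of bounded degree and bandwidth $o(n)$. We extend this to degenerate graphs of unbounded degree and determine the correct form of the bounds. There is an absolute constant $C$ such that every robust $(\nu,\tau)$-expander on $n$ vertices with minimum degree at least $(\tau+\nu)n$ contains every $n$-vertex $d$-degenerate bipartite graph of bandwidth at most $\nu^{Cd}n$ and maximum degree at most $\nu^{Cd}n/\log n$. All parameters may depend on $n$, and both bounds are best possible up to the value of $C$. Degree sequence and Ore-type results follow.
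\end{abstract}
\maketitle

\section{Introduction}
Many results in extremal graph theory give conditions under which a graph $G$ has a prescribed spanning subgraph $H$. The prototype is Dirac's theorem on Hamilton cycles, and the most general results treat whole classes of graphs $H$ at once. A graph has \emph{bandwidth at most $b$} if its vertices can be listed so that the ends of each edge are at most $b$ places apart. The following is known as the Bandwidth theorem.

\begin{thm}[B\"ottcher, Schacht and Taraz~\cite{BST}]\label{bst}
For all $r,\Delta\in\mathbb N$ and $\theta>0$ there is $\beta>0$ such that, for large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge(1-1/r+\theta)n$ contains every $n$-vertex $r$-chromatic graph of maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
\end{thm}

\subsection{Robustly expanding graphs}
For bipartite $H$, expansion can take the place of large minimum degree. Let $0<\nu\le\tau<1$. An $n$-vertex graph is a \emph{robust $(\nu,\tau)$-expander} if, for each vertex set $S$ with $\tau n\le|S|\le(1-\tau)n$, at least $|S|+\nu n$ vertices have $\nu n$ or more neighbours in $S$. This notion is due to K\"uhn, Osthus and Treglown~\cite{KOT}.

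\begin{thm}[Knox and Treglown~\cite{KT}]\label{kt}
For all $\Delta\in\mathbb N$ and $0<\nu\le\tau\ll\eta<1$ there is $\beta>0$ such that, for large $n$, every $n$-vertex robust $(\nu,\tau)$-expander $G$ with $\delta(G)\ge\eta n$ contains every $n$-vertex bipartite graph of maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
\end{thm}

Lang and Sanhueza-Matamala~\cite{LS1} later found a common generalisation of Theorems~\ref{bst} and~\ref{kt}, again for bounded degree. These results rest on the Regularity lemma, so they say little about the true size of $\beta$.

\subsection{Graphs of unbounded degree}
The question of letting $\Delta(H)$ grow with $n$ goes back to~\cite{BST}. B\"ottcher, Taraz and W\"urfl~\cite{BTW} extended Theorem~\ref{bst} to graphs of bounded arrangeability with $\Delta(H)\le\sqrt n/\log n$. They used a blow-up lemma from~\cite{BKTW}, in which this degree bound is optimal up to the logarithmic factor. A weaker notion of sparseness is degeneracy: $H$ is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbours. Lee~\cite{Lee1} proved a version of Theorem~\ref{bst} for degenerate graphs. His embeddings are only almost spanning, and require bandwidth $n^{1-\Omega(1)}$, or $ne^{-\Omega(\sqrt{\log n})}$ in the bipartite case.

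In other directions, spanning blow-ups of cycles with clusters of order $\log n$ were found under minimum degree conditions by Lang and Sanhueza-Matamala~\cite{LS2}, and Wang and Wei~\cite{WW} did the same for powers of cycles. Lo and Patel~\cite{LP} found Hamilton cycles in robust expanders for which $\nu$ tends to zero with $n$.

Our main result allows bounded degeneracy, linear bandwidth and almost linear degrees simultaneously. It holds for all values of the parameters.

\begin{thm}\label{main}
There is an absolute constant $C$ such that the following holds for all integers $d\ge1$, $n\ge2$ and all $0<\nu\le\tau<1$. Let $G$ be a robust $(\nu,\tau)$-expander on $n$ vertices with $\delta(G)\ge(\tau+\nu)n$. Let $H$ be a $d$-degenerate bipartite graph on $n$ vertices with bandwidth at most $\nu^{Cd}n$ and
$$\Delta(H)\le\nu^{Cd}\frac{n}{\log n}.$$
Then $G$ contains a copy of $H$.
\end{thm}

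In the next two special cases no separate upper bound on $\Delta(H)$ is needed.

\begin{cor}\label{cor1}
Let $C$ and $G$ be as in Theorem~\ref{main}. Then $G$ contains every $n$-vertex bipartite graph that
\begin{itemize}
\item[\rm(i)] has maximum degree at most $\Delta$ and bandwidth at most $\nu^{4C\Delta}n$, for some $\Delta\ge1$; or
\item[\rm(ii)] is $d$-degenerate and has bandwidth at most $\nu^{4Cd}n/\log n$, for some $d\ge1$.
\end{itemize}
\end{cor}

Thus Theorem~\ref{kt} holds with $\beta=\nu^{O(\Delta)}$ and with $\tau\ll\eta$ weakened to $\tau+\nu\le\eta$. For fixed $\nu$ this reaches degrees $\Delta$ of order $\log n$, and for fixed $\Delta$ it allows $\nu$ to be polynomially small in $n$. Neither bound in Theorem~\ref{main} or Corollary~\ref{cor1} can be improved, except in the value of $C$.

\begin{prop}\label{sharp}
Let $0<\nu\le10^{-9}$, $\tau=\nu^{1/3}/2$ and $d\ge32$. For each of the following two descriptions and infinitely many $n$, there are an $n$-vertex graph $G$ as in Theorem~\ref{main} and an $n$-vertex bipartite graph $H\not\subseteq G$ fitting that description:
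\begin{itemize}
\item[\rm(i)] $\Delta(H)\le d$ and $H$ has bandwidth at most $\nu^{d/200}n$;
\item[\rm(ii)] $H$ is $d$-degenerate, and its bandwidth and maximum degree are at most $\nu^{d/200}n/\log n$.
\end{itemize}
\end{prop}

Our value of $C$ is very large, and we make no attempt to optimise it. Robust expanders can have large odd girth, so bipartite graphs $H$ form the natural setting here. We do not address the analogous extension of Theorem~\ref{bst} for $r\ge3$.

\subsection{Degree sequence and Ore-type conditions}
The two applications of Theorem~\ref{kt} given in~\cite{KT} improve in the same way. The following covers in particular all graphs with $\delta(G)\ge(1/2+\theta)n$.

\begin{cor}\label{cor2}
For every $\theta>0$ there is $c>0$ such that the following holds for all $d\ge1$ and $n\ge2$. Let $G$ be a graph with degree sequence $d_1\le\dots\le d_n$, and suppose that either
\begin{itemize}
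\item $d_i\ge i+\theta n$ or $d_{n-i-\theta n}\ge n-i$, for each $i<n/2$; or
\item $d_G(x)+d_G(y)\ge(1+2\theta)n$ for all distinct non-adjacent $x,y$.
\end{itemize}
Then $G$ contains every $n$-vertex $d$-degenerate bipartite graph of bandwidth at most $c^dn$ and maximum degree at most $c^dn/\log n$.
\end{cor}

\section{Notation and preliminaries}
\subsection{Notation}
Write $V=V(G)$. For a sequence $Q$ of vertices of $G$, possibly with repetitions, $N(Q)$ is its \emph{common} neighbourhood; thus $N(Q)=V$ if $Q$ is empty. We write $e(S,T)$ for the number of pairs $(v,w)\in S\times T$ with $vw\in E(G)$. The uniform probability measure on a set $P$ is $u_P$, and $u=u_V$. Inequalities between measures are pointwise. The inner product $\langle\cdot,\cdot\rangle$ and the norm $\|\cdot\|$ are those of $L^2(u)$. Logarithms are natural, and a negative power of $0$ is $\infty$.

\subsection{Deducing the corollaries}
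We may assume that $H$ has an edge, so its bandwidth is at least $1$. In Corollary~\ref{cor1}(i) this gives $n\ge\nu^{-4C\Delta}$. As $\nu<1/2$, we get $\nu^{C\Delta}n/\log n\ge\nu^{C\Delta}\sqrt n\ge\Delta$, and Theorem~\ref{main} applies with $d=\Delta$. Part (ii) holds because the maximum degree is at most twice the bandwidth.

By~\cite[Section~2.2]{KT}, either hypothesis of Corollary~\ref{cor2} implies that $\delta(G)\ge\theta n$ and that $G$ is a robust $(\tau^2,\tau)$-expander, provided $\tau=\tau(\theta)\le\theta/2$ is small and $n\ge n_0(\theta)$. So we can take $c=\min\{\tau^{2C},1/n_0\}$.

\subsection{Extremal examples}
The first example below adapts a construction of Graham, R\"odl and Ruci\'nski~\cite{GRR}. The second adapts the domination obstruction for spanning trees from~\cite{KSS2}.

\begin{proof}[Proof of Proposition~\ref{sharp}]
Put $q=\nu^{1/3}$ and let $k\ge q^{-8}$. By Hoeffding's inequality and a union bound, with probability at least $1/2$ the random graph $G(k,q)$ has minimum degree at least $3qk/4$ and satisfies $|e(S,T)-q|S||T||\le3k^{3/2}$ for all $S,T$. Let $G$ be a balanced blow-up of such a graph, with $n$ vertices. Then $\delta(G)\ge(\tau+\nu)n$, and by bilinearity
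\begin{equation}\label{disc}
\big|e(S,T)-q|S||T|\big|\le3k^{-1/2}n^2\qquad\text{for all }S,T\subseteq V.
\end{equation}
Let $|S|\ge\tau n$ and let $T$ consist of the vertices with fewer than $\nu n\le q|S|/2$ neighbours in $S$. Then (\ref{disc}) gives $|T|\le12q^2n\le(\tau-\nu)n$. So $G$ is a robust $(\nu,\tau)$-expander.

For (i), take $k=\lceil q^{-d/4}\rceil$, let $n$ be a large multiple of $k$, and put $h=\lceil k^{-1/8}n\rceil$. Let $H_0$ be the union of $d$ independent uniformly random perfect matchings between two sets of size $h$. Fix an injection $V(H_0)\to V$. By (\ref{disc}) there are at most $2qh^2$ edges between the images of the two sets. Bounding by the product of the degrees on one side, these edges contain at most $(2qh)^h$ perfect matchings. So the injection is an embedding with probability at most $((2qh)^h/h!)^d\le(2eq)^{dh}$. This event depends only on the classes of the blow-up to which the vertices are sent. As $k^{2h}(2eq)^{dh}<1$, some $H_0$ does not embed in $G$. Add isolated vertices to it. The bandwidth is at most $2h\le3\nu^{d/96}n\le\nu^{d/200}n$.

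For (ii), take $k=n$ large. Let $H$ consist of $j=\lfloor q^{-d}(\log n)/8\rfloor$ disjoint complete bipartite graphs of nearly equal order, each with one class of size $d$. Each component has at most $9q^dn/\log n\le\nu^{d/200}n/\log n$ vertices. A copy of $H$ yields $j$ disjoint $d$-sets such that every other vertex is completely joined to one of them. In $G(n,q)$ this has probability at most
$$n^{dj}\big(1-(1-q^d)^j\big)^{n-dj}\le\exp(dj\log n-n^{3/4}/2)=o(1).\qedhere$$
\end{proof}

\subsection{Constants}
From now on $G$ is as in Theorem~\ref{main}; note that this forces $\nu<1/2$. Put
\begin{gather*}
D=10d,\qquad t=2000D,\qquad s=t/4,\qquad \alpha=\nu/2,\qquad \xi=\alpha^2/100,\qquad\eta=\xi^{200},\qquad p=\eta^3,\\
\Lambda=p^{-330t},\qquad\gamma=\Lambda^{-5},\qquad\eps=\gamma^{20},\qquad\rho=\eps^{30},\qquad\beta=\eps^{1000},\qquad\sigma=\exp(-\eps^{-5}),\\
m=\eps^{20}n,\qquad b=\lfloor\beta n\rfloor,\qquad\Delta=\beta n/\log n,\qquad r_0=\lceil1/\alpha\rceil+4,\qquad\ell_0=\lceil\eps^{-23}\rceil.
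\end{gather*}
Let $\kappa$ be the integer with $2\ell_0\le2^\kappa<4\ell_0$, and put $\ell=\ell_0+\kappa$. Thus $\ell\le\eps^{-24}$ and $4^\kappa\le\eps^{-47}$.

We have $\beta\ge\nu^{Cd}$ for an absolute constant $C$. So it suffices to embed a given $n$-vertex $d$-degenerate bipartite graph $H$ with bandwidth at most $b$ and $\Delta(H)\le\Delta$. We may assume that $H$ has an edge, and hence that
$$n\ge\eps^{-1000}.$$

\section{Outline of the proof of Theorem~\ref{main}}
\subsection{Proof overview}
We cut $H$ into about $\eps^{-20}$ pieces along its bandwidth ordering and embed them in turn. Before each piece we issue a \emph{request}, which names two sets of unused vertices of $G$. The Embedding lemma (Lemma~\ref{emb}) places almost all of the piece in these sets, and the remainder in a small reservoir. The Covering lemma (Lemma~\ref{cover}) supplies requests until almost all of $G$ is used.

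To obtain a spanning embedding we use an independent set of low-degree \emph{buffer} vertices, as in the Blow-up lemma~\cite{KSS1}. A buffer can be moved to any common neighbour of the images of its neighbours. The first requests arrange that chains of such moves can absorb any small leftover set, in the spirit of~\cite{RRS}.

\subsection{Techniques for the Lemma for $G$}
Each piece is embedded along a \emph{frame}. This is a sequence of sets, starting at a fixed pair $A_0,A_1$, in which tuples from one set tend to have many common neighbours in the adjacent sets. Frames come from dependent random choice (see~\cite{FS}), carried out with conditionally independent copies as in work on Sidorenko's conjecture~\cite{Sze}. Two ideas here are taken from Lee's proof of the Burr--Erd\H{o}s conjecture~\cite{Lee2}: measuring common neighbourhoods by high negative moments, and comparing a random greedy embedding with a uniformly random map. The Lemma for $G$ gives a list of frames, of length independent of $n$, that can serve every request.

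\subsection{Techniques for the Lemma for $H$}
A degeneracy ordering of $H$ may be very different from its bandwidth ordering. So some vertices of a late piece may have to be embedded before its request is known, and they may dominate that piece. The Lemma for $H$ shows that such vertices thin out geometrically away from the ends of the piece. We can therefore afford to embed a binary tree of alternative copies of them, with leaves for every frame on the list. When the request arrives we keep one branch.

\section{Useful results}
\subsection{Expansion}
For non-empty $S\subseteq V$ put $\Gamma(S)=\{v\in V:u_S(N(v))\ge\alpha\}$. Note that $\delta(G)\ge4\alpha n$.

\begin{fact}\label{exp}
Every non-empty $S\subseteq V$ satisfies $|\Gamma(S)|\ge\min\{n,|S|+\alpha n\}$. In particular, $\Gamma^j(S)=V$ for all $j\ge1/\alpha$.
\end{fact}
\begin{proof}
Counting the edges at $S$ gives $(\tau+\nu)n|S|\le|\Gamma(S)||S|+\alpha n|S|$, which settles the case $|S|<\tau n$. If $|S|>(1-\tau)n$, then every vertex has at least $\nu n$ neighbours in $S$. Robust expansion covers the remaining case.
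\end{proof}

\subsection{Probabilistic bounds}
We use the usual Chernoff--Hoeffding bounds for binomial and hypergeometric variables~\cite{JLR}. We also use McDiarmid's inequality~\cite{McD}: if a function of independent variables changes by at most $c_i$ when the $i$th variable changes, then it falls $y$ below its mean with probability at most $\exp(-2y^2/\sum c_i^2)$. Recall that a sequence of indicator variables, each equal to $1$ with probability at least $q$ given the earlier ones, stochastically dominates independent indicators of mean $q$.

The next lemma is Maurer's vector contraction inequality~\cite[Theorem~3]{Mau}, preceded by the standard symmetrisation step, which costs a factor $2$.

\begin{lemma}[\cite{Mau}]\label{maurer}
Let $Y,Y_1,\dots,Y_R$ be independent and identically distributed in a finite set, and let $z$ range over a countable set. Suppose that reals $\theta(y,z)$ and vectors $\Phi(y,z)\in\mathbb R^k$ satisfy $|\theta(y,z)-\theta(y,z')|\le|\Phi(y,z)-\Phi(y,z')|$ for all $y,z,z'$, where the norm is Euclidean. Then, for independent uniform signs $\epsilon_{ij}$,
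$$\E\sup_z\Big(R\,\E\,\theta(Y,z)-\sum_i\theta(Y_i,z)\Big)\le2\sqrt2\;\E\sup_z\sum_{i,j}\epsilon_{ij}\Phi(Y_i,z)_j.$$
\end{lemma}

\subsection{Dependent random choice on a tree}
The point of the following lemma is that the bound in (ii) does not deteriorate along the tree. We write $i\sim j$ for adjacent nodes.

\begin{lemma}\label{drc}
Consider a rooted tree with at most $1/p$ nodes and maximum degree at most $4$. Let each node $j$ carry a probability measure $\pi_j$ on $V$, such that $\pi_j(N(v))\ge p$ whenever $j$ is a child of $i$ and $\pi_i(v)>0$. Then there are random sequences $T_j\in V^t$ with the following properties, where $K_j=\bigcap_{i\sim j}N(T_i)$.
\begin{itemize}
\item[\rm(i)] For each set $I$ of nodes, the law of $(T_j)_{j\in I}$ is at most $p^{-64t^2|I|}\prod_{j\in I}\pi_j^t$.
\item[\rm(ii)] Let $\mu$ be a probability measure on $V$ of full support. With probability at least $3/4$, all nodes $j$ and all $0\le k\le2t$ satisfy
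\begin{equation}\label{drceq}
\sum_{Q\in N(T_j)^k}\mu^k(Q)\,\pi_j(K_j\cap N(Q))^{-t}\le\Lambda^t.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Consider random families $(Y_j)$ of vertex sequences of fixed lengths. Densities are taken with respect to the product measure in which each entry of $Y_j$ has law $\pi_j$. Call a family \emph{$L$-spread} if $Y_i$ is always completely joined to $Y_j$ for $i\sim j$, and each subfamily $(Y_j)_{j\in I}$ has density at most $L^{|I|}$.

Choose a vertex for the root according to its measure. For each child $j$ of a node with vertex $v$, choose a vertex according to $\pi_j$ conditioned on $N(v)$. This gives a $(1/p)$-spread family of single vertices.

Now let $(Y_j)$ be $L$-spread with $L\ge1/p$, and let $J$ be an independent set of nodes carrying single vertices. For $j\in J$ put $Z_j=(Y_i)_{i\sim j}$. Let $E$ be the event that each $Z_j$ takes a value at which its density is at least $p^2$. Then $\Pr(E)\ge1-p\ge1/2$. On $E$, the conditional law of $Y_j$ given $Z_j$ has density at most $L^5p^{-2}\le L^7$, and it is supported on common neighbours of $Z_j$. Independently for each $j\in J$, replace $Y_j$ by $t$ independent samples from this law, and then condition on $E$. The new family is $L^{8t}$-spread. Doing this for the two colour classes of the tree in turn gives a $p^{-64t^2}$-spread family $(T_j)$. This proves (i).

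Fix $j$ and $Q\in V^k$. If $Q\in N(T_j)^k$, then all entries of $T_j$ lie in $K_j\cap N(Q)$. Under the product measure, given $(T_i)_{i\sim j}$, the latter event has probability $\pi_j(K_j\cap N(Q))^t$. Applying (i) to $j$ and its neighbours, the left side of (\ref{drceq}) therefore has expectation at most $p^{-320t^2}$. Markov's inequality and a union bound give (ii).
\end{proof}

\section{The Lemma for $G$}
Apply Lemma~\ref{drc} to a single edge with nodes $0,1$, taking all measures to be $u$. We obtain sets $A_0=N(T_1)$ and $A_1=N(T_0)$, fixed from now on, such that
\begin{equation}\label{hub}
\sum_{Q\in A_{1-j}^k}n^{-k}u(A_j\cap N(Q))^{-t}\le\Lambda^t\qquad(j\in\{0,1\},\ 0\le k\le2t).
\end{equation}
The case $k=0$ gives $|A_0|,|A_1|\ge n/\Lambda$. In this section $r$ always lies in $\{r_0,r_0+1\}$.

\begin{defin}\label{frame}
An \emph{ordinary $r$-frame} assigns a set $A_j\subseteq V$ and the measure $\mu_j=u$ to each node $j$ of the path $0,1,\dots,r+1$, where $A_0,A_1$ are as above. A \emph{special $r$-frame} has two further nodes $j=r+2,r+3$, adjacent only to $r$, each with sets $A_j\subseteq B_j$ and the measure $\mu_j=u_{B_j}$. In both cases we require that, for every node $j$, every $0\le k\le D$ and all (not necessarily distinct) neighbours $i_1,\dots,i_k$ of $j$,
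\begin{equation}\label{frameeq}
\sum_{Q=(v_1,\dots,v_k)\in A_{i_1}\times\dots\times A_{i_k}}\mu_{i_1}(v_1)\cdots\mu_{i_k}(v_k)\,\mu_j(A_j\cap N(Q))^{-t}\le\eps^{-3t}.
\end{equation}
\end{defin}

\begin{defin}
A \emph{request} is a triple $(P,P',\zeta)$, where $P,P'\subseteq V$ are possibly overlapping sets of size at least $\eps^2n$, $\zeta\le\exp(\eps^{-21})u$ is a probability measure, and every $v\in P$ satisfies $u_{P'}(N(v))\ge p$ and $\zeta(N(v))\ge p$. We write $(\zeta^1,\zeta^2,\zeta^3)=(u_P,u_{P'},\zeta)$.
\end{defin}

A \emph{test} of an ordinary $r$-frame is a pair $(\iota,Q)$, where $\iota\in\{1,2,3\}$ and $Q$ is a sequence of length $k\le D$. The entries of $Q$ must lie in $A_{r+1}$ if $\iota=1$, and in $A_r$ otherwise. The \emph{weight} of the test is $n^{-k}$. Its \emph{target} is
$$A_r\cap N(Q)\ \text{ if }\iota=1,\qquad A_{r+1}\cap N(Q)\ \text{ if }\iota=2,\qquad N(Q)\ \text{ if }\iota=3.$$
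The tests have total weight at most $3(D+1)$. Given a request, the \emph{value} of a test $(\iota,Q)$ is the $\zeta^\iota$-measure of its target. The frame \emph{suits} the request if the tests of value less than $3\gamma$ have total weight at most $\rho^{D+1}$.

For non-empty $B\subseteq V$ put $f_B(v)=u_B(N(v))$. Equivalently, $f_B$ is the average of the functions $1_{N(w)}$ over $w\in B$.

\begin{lemma}[Lemma for $G$]\label{lemG}
For each $r\in\{r_0,r_0+1\}$ there is a list of $2^{\ell_0}$ ordinary $r$-frames such that every request is suited by one of them.

Suppose moreover that $n\ge1/\sigma$, and let $r(1),r(2),\ldots\in\{r_0,r_0+1\}$. Then there are $M_0\le\Lambda^2$ and a special $r(i)$-frame for each $i\le M_0$ with the following properties. Here $r=r(i)$, $j\in\{r+2,r+3\}$, $\rho_{r+2}=\rho$ and $\rho_{r+3}=\rho n^{-\eps^3}$.
\begin{itemize}
\item[$(\alpha_1)$] $|A_r|\ge n/\Lambda^2$, $|B_{r+2}|\ge\exp(-\eps^{-3})n\ge n^{0.9}$ and $|B_{r+3}|\ge n^{0.9}$.
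\item[$(\alpha_2)$] On $A_r$, the function $f_{B_j}$ is at least $\alpha/2$ and varies by a factor of at most $1+1/D$.
\item[$(\alpha_3)$] For each $g:V\to[0,1]$, at most $\rho_j|B_j|/2$ vertices $w\in B_j$ have $|\langle g,1_{N(w)}-f_{B_j}\rangle|>\eps$.
\item[$(\alpha_4)$] Every $v\in V$ satisfies $u_{A_r}(N(v))\ge\alpha$ in at least one of the $M_0$ frames.
\end{itemize}
\end{lemma}

For $(\alpha_3)$ we need a one-sided regularity statement, proved by an energy argument.

\begin{lemma}\label{reg}
Let $\emptyset\ne B_0\subseteq V$ and $0<\rho'<1$. There is $B\subseteq B_0$ with $|B|\ge(\eps^3\rho')^{20/\eps^2}|B_0|$ such that, for each $g:V\to[0,1]$, at most $2\rho'|B|$ vertices $w\in B$ have $|\langle g,1_{N(w)}-f_B\rangle|>\eps$.
\end{lemma}
\begin{proof}
Put $\delta=\eps^2/16$ and $c=\delta/\log(2/(\delta\rho'))$. Choose a non-empty $B_1\subseteq B_0$ maximising $\|f_{B_1}\|^2+c\log|B_1|$, and put $f=f_{B_1}$. Then $|B_1|\ge e^{-1/c}|B_0|$. Let $B$ consist of the $w\in B_1$ with $\langle1_{N(w)},f\rangle\ge\|f\|^2-\delta$. These inner products are at most $1$ and have mean $\|f\|^2$ over $B_1$. So $|B|\ge\delta|B_1|/2$, which gives the size bound.

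Let $B'\subseteq B$ with $|B'|\ge\rho'|B|$. By maximality $\|f_{B'}\|^2\le\|f\|^2+\delta$, while $\langle f_{B'},f\rangle\ge\|f\|^2-\delta$. Hence $\|f_{B'}-f\|^2\le3\delta$. This also applies to $B$ itself, so $\|f_{B'}-f_B\|\le\eps$. Thus fewer than $\rho'|B|$ vertices $w\in B$ have $\langle g,1_{N(w)}-f_B\rangle>\eps$, and likewise for the other sign.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemG}]
{\bf Building one frame.}
Let $|P|\ge\eps^2n$ and $q\in\{2,3\}$. Let $\pi_{r+1},\dots,\pi_{r+q}$ be probability measures that give mass at least $p$ to $N(v)$ for all $v\in P$, with $\pi_{r+1}\le\eps^{-2}u$. If $q=3$, suppose that $\pi_j=u_{B_j}$ for $j=r+2,r+3$.

Take the path $3,\dots,r$, rooted at $r$, and attach leaves $r+1,\dots,r+q$ to $r$. Put $\pi_r=u_P$, and let $\pi_j$ be uniform on $\Gamma^{j-3}(A_1)$ for $3\le j<r$. By Fact~\ref{exp}, $\pi_{r-1}=u$ and $\pi_j\le\Lambda u$ for $j<r$. So Lemma~\ref{drc} applies. Use it with $\mu=u$ if $q=2$, and with $\mu=(u+\pi_{r+2}+\pi_{r+3})/3$ if $q=3$. Put
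\begin{equation}\label{sets}
A_2=A_0\cap N(T_3),\qquad A_3=A_1\cap K_3,\qquad A_j=K_j\quad(j\ge4).
\end{equation}
If $q=2$, discard node $r+2$. If $q=3$, intersect $A_r$, $A_{r+2}$ and $A_{r+3}$ with $P$, $B_{r+2}$ and $B_{r+3}$ respectively.

We check (\ref{frameeq}). For $j\le1$ it follows from (\ref{hub}), as $A_2\subseteq A_0$. For $j=2$, both neighbouring sets lie in $A_1$. The law of $T_3$ is supported on $A_1^t$ and is at most $\Lambda^{2t}u^t$. So (\ref{hub}), for sequences of length $k+t$, gives
$$\E\sum_{Q\in A_1^k}n^{-k}u(A_2\cap N(Q))^{-t}\le\Lambda^{3t}.$$
Hence (\ref{frameeq}) holds for $j=2$ and all $k\le D$ with probability at least $3/4$. For $j\ge3$, all neighbouring sets lie in $N(T_j)$, each $\mu_i$ is at most $3\mu$, and $\mu_j(A_j\cap N(Q))\ge\eps^2\pi_j(K_j\cap N(Q))$. So (\ref{drceq}) bounds the sum in (\ref{frameeq}) by $(3\Lambda\eps^{-2})^t\le\eps^{-3t}$. Altogether, with probability at least $1/2$ we obtain a frame for which (\ref{drceq}) also holds.

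\medskip\noindent{\bf The list of ordinary frames.}
Any $T=(T_3,\dots,T_{r+2})\in(V^t)^r$ defines sets $A_0,\dots,A_{r+1}$ by (\ref{sets}) with $q=2$, and hence tests. Let $\chi$ equal $1$ on $[0,3\gamma]$, vanish on $[4\gamma,1]$, and be linear in between. For a request $z$ put
$$\theta(T,z)=\max\Big\{0,\ 1-\rho^{-D-1}\sum_{\text{tests}}\text{weight}\cdot\chi(\text{value})\Big\}$$
if $T$ defines a frame, and $\theta(T,z)=0$ otherwise. If $\theta(T,z)>0$, then $T$ defines a frame that suits $z$.

Given $z=(P,P',\zeta)$, run the construction above with $q=2$, $\pi_{r+1}=u_{P'}$ and $\pi_{r+2}=\zeta$. When it succeeds, (\ref{drceq}) shows that the tests of value less than $4\gamma$ have total weight at most $3(D+1)(4\gamma\Lambda)^t\le\rho^{D+1}/2$. So $\theta(T,z)\ge1/2$ with probability at least $1/2$. By Lemma~\ref{drc}(i), the law of $T$ is at most $(p^{-64t^2}\exp(t\eps^{-21}))^r$ times the uniform law. Thus, for \emph{uniformly} random $T$,
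\begin{equation}\label{mean}
\E\,\theta(T,z)\ge\exp(-\eps^{-22})\qquad\text{for every request }z.
\end{equation}

Put $L=\sqrt{3(D+1)}/(\gamma\rho^{D+1})$. Let $\Phi(T,z)$ have coordinate $L\sqrt{\text{weight}}\cdot\text{value}$ at each test $(\iota,Q)$, and $0$ at the pairs $(\iota,Q)$ that are not tests. By Cauchy--Schwarz, the hypothesis of Lemma~\ref{maurer} holds. (By continuity in $\zeta$, it is enough to consider a countable dense set of requests.) Apply that lemma to $R=2^{\ell_0}$ independent uniform choices of $T$. The sum on its right side has the form $L\sum_\iota\sum_v\zeta^\iota(v)Z_\iota(v)$, where $Z_\iota(v)$ does not depend on the request and $\E Z_\iota(v)^2\le R(D+1)$. So the right side is at most
$$6\sqrt2\,L\exp(\eps^{-21})\sqrt{R(D+1)}<R\exp(-\eps^{-22}).$$
By (\ref{mean}), for some outcome the sum of the $R$ values $\theta(T,z)$ is positive for every $z$. Keep those $T$ that define frames, and repeat one of them as often as needed to complete the list.

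\medskip\noindent{\bf The special frames.}
We build these one at a time. Let $P_0$ be the set of vertices outside the sets $A_{r(i)}$ of the special frames built so far. Stop if $|P_0|<\alpha n$. Otherwise let $r$ be the next term of the given sequence.

Apply Lemma~\ref{reg} to $\Gamma(P_0)$ with $\rho'=\rho_{r+2}/4$ to obtain $B_{r+2}$. The mean of $f_{B_{r+2}}$ on $P_0$ is at least $\alpha$, so this function is at least $\alpha/2$ on at least $\alpha|P_0|/2$ vertices of $P_0$. Split $[\alpha/2,1]$ into at most $2D/\alpha$ intervals of length at most $\alpha/(2D)$. We find $P_1\subseteq P_0$ with $|P_1|\ge\alpha^2|P_0|/(4D)$ on which $f_{B_{r+2}}$ behaves as in $(\alpha_2)$. Repeat this with $P_1$ and $\rho'=\rho_{r+3}/4$ to obtain $B_{r+3}$ and $P\subseteq P_1$. Then $|P|\ge n/\Lambda$.

Now build a frame as above with $q=3$ and $\pi_{r+1}=u$. The case $k=0$ of (\ref{drceq}) gives $|A_r|\ge|P|/\Lambda\ge n/\Lambda^2$. Lemma~\ref{reg} gives $(\alpha_3)$, as well as $|B_{r+2}|\ge\exp(-\eps^{-3})n$ and $|B_{r+3}|\ge\exp(-\eps^{-3})n^{1-20\eps}$. Since $n\ge1/\sigma$, we get $(\alpha_1)$. The sets $A_{r(i)}$ are disjoint, so we stop after at most $\Lambda^2$ steps. Every vertex then has at least $3\alpha n$ neighbours in their union, which gives $(\alpha_4)$.
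\end{proof}

\section{The Lemma for $H$}
\begin{lemma}[Lemma for $H$]\label{lemH}
There are a partition of $V(H)$ into \emph{pieces} $H_1,\dots,H_M$ with $m/3\le|H_i|\le m$, a non-negative integer \emph{depth} for each vertex, and a set $S\subseteq V(H)$, such that the following hold.
\begin{itemize}
\item[$(\beta_1)$] The depths of adjacent vertices differ by at most $1$. Edges between different pieces join vertices of depth $0$. Each piece has at most $2b$ vertices of each depth.
\item[$(\beta_2)$] $S$ contains all vertices of depth at most $2\kappa$. For $j\ge0$, each piece has at most $2b4^{-j}$ vertices of $S$ of depth $2\kappa+j$.
\item[$(\beta_3)$] Every vertex outside $S$ has fewer than $9d$ neighbours in $S$.
\end{itemize}
\end{lemma}
\begin{proof}
Cut the bandwidth ordering into intervals of length $b$, the last possibly shorter. Each edge lies within one interval or joins two consecutive ones. Group consecutive intervals into pieces of the required size. The depth of an interval, and of its vertices, is its distance from the nearer of the first and last intervals of its piece. This gives $(\beta_1)$.

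Start with $S$ as the set of vertices of depth at most $2\kappa$. While some vertex outside $S$ has at least $9d$ neighbours in $S$, add it. At the end $(\beta_3)$ holds. Let $s_i$ be the number of vertices of $S$ in the $i$th interval, and suppose that this interval has depth greater than $2\kappa$. Each of these $s_i$ vertices sent $9d$ edges to vertices already in $S$, and these edges are all distinct. By degeneracy, $9ds_i\le d(s_{i-1}+s_i+s_{i+1})$, so $s_i\le\max\{s_{i-1},s_{i+1}\}/4$. By induction on $j$, every interval of depth at least $2\kappa+j$ has $s_i\le b4^{-j}$. This gives $(\beta_2)$.
\end{proof}

Fix this structure and a proper colouring of $H$ with colours $0$ and $1$. In each piece, call a most frequent colour \emph{major} and the other \emph{minor}. A vertex is a \emph{core} vertex if it lies outside $S$ and has depth at least $\ell+r_0+3$. By $(\beta_1)$ and $(\beta_2)$, each piece has at most $\eps^{100}m$ other vertices.

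A \emph{buffer} is a major core vertex of degree at most $D$. The buffers form an independent set. As $H_i$ spans at most $d|H_i|$ edges, at most $|H_i|/10$ of its major core vertices have degree above $D$. So $H_i$ contains at least $|H_i|/3$ buffers. Given a map $\phi$ into $V$ and a buffer $x$, write
$$N_x=N(\phi(N_H(x))).$$
This is the set of possible positions for $x$. It depends only on the restriction of $\phi$ to the piece containing $x$.

\section{The Embedding lemma}
\begin{lemma}[Embedding lemma]\label{emb}
There are $U\subseteq V$ with $|U|\le2\eps n$ and an integer $0\le M_0\le\Lambda^2$ with the following property. Suppose that a rule assigns to each $i$ with $M_0<i\le M$ and each map $H_1\cup\dots\cup H_{i-1}\to V$ a request $(P_i,P_i',\zeta_i)$ with $P_i,P_i'\subseteq V\setminus U$. Then there are a homomorphism $\phi:H\to G$ and sets $J_i\subseteq H_i$ for $i>M_0$ such that the following hold, for the requests assigned to the restrictions of $\phi$.
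\begin{itemize}
\item[$(\gamma_1)$] $\phi$ maps $V(H)\setminus\bigcup_iJ_i$ injectively into $U$.
\item[$(\gamma_2)$] $|H_i\setminus J_i|\le\eps^{15}m$, and $\phi$ is injective on $J_i$. It maps the minor vertices of $J_i$ into $P_i$ and the major ones into $P_i'$.
\item[$(\gamma_3)$] For $i>M_0$, all but at most $\eps^{15}m$ buffers $x\in H_i$ satisfy $\zeta_i(N_x)\ge\gamma$.
\item[$(\gamma_4)$] If $n\ge1/\sigma$, then each $v\in V$ lies in $N_x$ for at least $\sigma n$ buffers $x\in H_1\cup\dots\cup H_{M_0}$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $r(i)\in\{r_0,r_0+1\}$ so that $r(i)+1$ has the parity of the major colour of $H_i$. Apply Lemma~\ref{lemG}, and put $M_0=0$ if $n<1/\sigma$. Call $H_i$ \emph{special} if $i\le M_0$, and \emph{ordinary} otherwise.

Order $V(H)$ by listing $S,H_1\setminus S,\dots,H_M\setminus S$ in turn, each in a degeneracy ordering. The \emph{parents} of a vertex are its earlier neighbours, and its \emph{children} are its later neighbours. Vertices of $S$ have at most $d$ parents. By $(\beta_3)$, all other vertices have at most $D$.

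\medskip\noindent{\bf Assigning levels.}
For $x\in H_i$, let $j$ be the point of $[0,r(i)]$ nearest to $\mathrm{depth}(x)-\ell$. The \emph{level} $h(x)$ is whichever of $j$ and $j+1$ has the parity of the colour of $x$. Adjacent vertices have consecutive levels, and vertices of depth at most $\ell$ have level $0$ or $1$. Within distance two of a core vertex of $H_i$, minor vertices have level $r(i)$ and major vertices have level $r(i)+1$.

We modify the levels in each special piece $H_i$. Put $\sigma_1=\exp(-\eps^{-4})$. Here $n\ge1/\sigma$, so $\sigma_1,\beta\ge n^{-\eps}$. Select each buffer of $H_i$ independently with probability $\sigma_1$. By Chernoff's bound, we obtain a set $X_i$ with $\sigma_1m/20\le|X_i|\le2\sigma_1m$ such that each vertex of $H$ has at most $2\sigma_1\Delta$ neighbours in $X_i$ and is within distance two of at most $10\sigma_1b$ vertices of $X_i$.

Let $w(z)$ count the pairs $(x,y)$ such that $x\in X_i$, $y\in N_H(x)$ and $z$ is a parent of $y$. Put $\lambda_i=2\log n/(\eps|X_i|)$. Then
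\begin{equation}\label{weights}
\sum_{z\in H_i}w(z)\le D^2|X_i|\qquad\text{and}\qquad\lambda_iw(z)\le10D\sigma_1b\lambda_i\le\eps^3\log n.
\end{equation}
Change the level of $z$ from $r(i)+1$ to $r(i)+2$ if $0<\lambda_iw(z)\le1$, and to $r(i)+3$ if $\lambda_iw(z)>1$. Call these vertices \emph{marked}. Adjacent vertices of $H_i$ still have adjacent levels in the tree of the $i$th special frame. By (\ref{weights}) and $(\alpha_1)$,
\begin{equation}\label{marked}
\sum_{z\text{ marked}}\frac1{|B_{h(z)}|}\le\Lambda^2\Big(2D^2\sigma_1\exp(\eps^{-3})+\frac{2D^2\log n}{\eps n^{0.9}}\Big)\le\eps^{20}.
\end{equation}

\medskip\noindent{\bf The branched graph.}
We define a graph $H^+$ whose vertices are \emph{copies} $(x,o)$, with $x\in V(H)$ and $o$ a binary word. A vertex of a special piece has one copy, with the empty word, and we identify it with that copy. A vertex $x$ of an ordinary piece has a copy for each word of length $\min\{\mathrm{depth}(x),\ell\}$ if $x\in S$, and for each word of length $\ell$ if $x\notin S$. Join $(x,o)$ to $(x',o')$ if $xx'\in E(H)$ and one of $o,o'$ is a prefix of the other. Copies inherit depths, levels and the ordering from $H$, with ties broken arbitrarily.

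A copy of a vertex of $S$ has at most $2d$ parents. Every other copy has as many parents as its original. So all vertices of $H^+$ have at most $D$ parents. By $(\beta_1)$ and $(\beta_2)$, the set $S^+$ of copies of vertices of $S$ has size at most $6b4^\kappa M\le\eps^{100}n$.

An \emph{option} for an ordinary piece $H_i$ is a word $o$ of length $\ell$. Each vertex of $H_i$ has exactly one copy whose word is a prefix of $o$; we say that this copy \emph{belongs} to $o$. Choosing one option for each ordinary piece selects a copy of $H$ in $H^+$.

Let the last $\ell_0$ letters of an option name a frame on the list of ordinary $r(i)$-frames. Each entry of the list is then named by $2^\kappa$ options, which differ in their first $\kappa$ letters. For $x\in V(H^+)$, let $A_x$ and $\mu_x$ be the set and measure at node $h(x)$ of its frame. This is the special frame of its piece, or the frame named by its word. Copies in ordinary pieces whose words have length below $\ell$ have level $0$ or $1$, where all frames agree. Thus (\ref{frameeq}) applies to each vertex of $H^+$ together with its parents.

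\medskip\noindent{\bf Defining the algorithm.}
Let $\mathcal Y$ be the family of sets of size at least $\sqrt n$ of the form $A\cap N(Q)$, where $A$ is a set in one of our frames and $Q$ has length at most $D+1$. Then $\log|\mathcal Y|\le n^{1/4}$. By selecting vertices independently with probability $\eps$, we can fix a set $U$ with $|U|\le2\eps n$ and
$$\eps|Y|/2\le|Y\cap U|\le2\eps|Y|\qquad\text{for all }Y\in\mathcal Y.$$

Now let a rule be given. The algorithm first embeds $S^+$ and then the rest of the special pieces. For each ordinary piece in turn, it obtains the request from the rule, using the options already chosen. It picks an entry of the list that suits the request and one of the $2^\kappa$ options naming this entry, as specified in the proof of Claim~\ref{moments}. It then embeds the remaining copies belonging to this option. Vertices are always treated in the order of $H^+$.

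When the algorithm \emph{reaches} $x\in V(H^+)$, let $C(x)$ be the set of common neighbours in $A_x$ of the images of its parents, and put $\omega_x=1/\mu_x(C(x))$. This is finite by (\ref{frameeq}). If $x$ is never reached, put $\omega_x=0$. The image $\phi(x)$ is chosen as follows.
\begin{itemize}
\item Suppose that $x$ is a copy of a core vertex of an ordinary piece $H_i$, and that $u_P(C(x))\ge\gamma$, where $P=P_i$ for minor $x$ and $P=P_i'$ for major $x$. We say that $x$ is \emph{steered}. Choose $\phi(x)$ uniformly among the vertices of $C(x)\cap P$ not yet used by this piece.
\item Otherwise, \emph{halt} if $|C(x)|<\sqrt n$ or if more than half of $C(x)\cap U$ has been used. If neither occurs, choose $\phi(x)$ uniformly among the unused vertices of $C(x)\cap U$.
\end{itemize}
There are at least $\gamma\eps^2n-m\ge\eps^3n$ choices in the first case, and at least $\eps|C(x)|/4$ in the second. So $\phi(x)\in A_x$ and
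\begin{equation}\label{spread}
\Pr(\phi(x)=v\mid\text{history})\le\eps^{-3}\omega_x\mu_x(v)\qquad\text{for all }v\in V.
\end{equation}
Call an event \emph{likely} if it has probability at least $0.99$. We will use fewer than ten likely events. All of them make sense even if the algorithm halts.

\medskip\noindent{\bf Moment bounds.}
Put $e_x=1+d_H(x')$ if $x$ is a copy of $x'$ that belongs to a chosen option, and $e_x=1$ otherwise.

\begin{claim}\label{moments}
We have $\E\,\omega_x^s\le\eps^{-9s}$ for all $x\in V(H^+)$. The options can be chosen so that it is likely that $\sum_xe_x\omega_x^s\le\eps^{-9s-50}n$.
\end{claim}

To prove the claim, we construct supermartingales. At any time, and for any $y\in V(H^+)$, define $g_y$ as follows. Give each unembedded parent $z$ of $y$ an independent image with law $\mu_z$. Let $g_y^t$ be the expectation of $\mu_y(C(y))^{-t}$ times the indicator that each of these images lies in its set $A_z$. Initially $g_y\le\eps^{-3}$ by (\ref{frameeq}). Once all parents of $y$ are embedded, $g_y=1/\mu_y(C(y))$.

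Direct the edges of $H^+$ from parents to children. Fix $x$, let $n_j(y)$ be the number of directed paths of length $j$ from $y$ to $x$, and put
$$a(y)=s\sum_{j\ge0}n_j(y)t^{-j},\qquad c(y)=s\sum_{j\ge1}n_j(y)t^{-j}=\frac1t\sum_{y'\text{ child of }y}a(y').$$
Since $\sum_yn_j(y)\le D^j$, we have $\sum_ya(y)\le2s$ and $\sum_yc(y)\le s$. Also $n_j(y)\le D^{j-1}$ for $j\ge1$. As $s=t/4$ and $D\le t/2$, it follows that
\begin{equation}\label{decay}
c(y)\le2^{-j}\quad\text{if $y$ is at distance $j\ge1$ from $x$ in $H^+$},\qquad c(x)=0.
\end{equation}
Define
$$\mathcal M_x=\prod_yg_y^{a(y)}\prod_{y\text{ embedded}}\omega_y^{-c(y)}\prod_{y\text{ not embedded}}\eps^{-3c(y)}.$$
Consider the step in which a vertex $z$ is embedded. For each child $y$ of $z$, the value $g_y$ changes to some $g_y'$, and (\ref{spread}) gives $\E(g_y')^t\le\eps^{-3}\omega_zg_y^t$, conditionally on the history. The numbers $a(y)/t$ over these children sum to $c(z)\le1$. So H\"older's inequality gives
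$$\E\prod_{y\text{ child of }z}(g_y')^{a(y)}\le(\eps^{-3}\omega_z)^{c(z)}\prod_{y\text{ child of }z}g_y^{a(y)}.$$
In the same step, the factor $\eps^{-3c(z)}$ is replaced by $\omega_z^{-c(z)}$. Hence $\mathcal M_x$ is a non-negative supermartingale; we keep it constant after a halt. Its initial value is at most $\eps^{-9s}$. Once $x$ is reached, it equals $\omega_x^s$, because $a(x)=s$ and $a(y)=c(y)$ for $y\ne x$. This proves the first assertion.

The same calculation shows that a product of several $\mathcal M_x$ is a supermartingale, provided their functions $c$ have sum at most $1$ everywhere. Take $2^\kappa$ copies in an ordinary piece, all of depth greater than $2\kappa$, whose words have distinct prefixes of length $\kappa$. A vertex within distance $\kappa$ of one of them has the same prefix, since a connecting path of that length stays at depth greater than $\kappa$. So no vertex is within distance $\kappa$ of two of them. By (\ref{decay}), the sum of the functions $c$ is at most $1/2+2^\kappa2^{-\kappa-1}=1$, as required.

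For an option $o$ of $H_i$, define its \emph{cost} as $\sum(1+d_H(x'))\mathcal M_x$. Here $x'$ runs over the vertices of $H_i$ of depth greater than $2\kappa$, and $x$ is the copy of $x'$ belonging to $o$. The cost is evaluated when $S^+$ has been embedded, or at an earlier halt. Put $W_i=\eps^{-9s}\sum_{x'\in H_i}(1+d_H(x'))$. For a fixed entry of the list, expand the product of the costs of the $2^\kappa$ options naming it. By the previous paragraph, this product has expectation at most $W_i^{2^\kappa}$. So all these costs exceed $2W_i$ with probability at most $2^{-2^\kappa}\le2^{-2\ell_0}$. Thus, except with probability $M2^{-\ell_0}$, every entry for every ordinary piece is named by an option of cost at most $2W_i$.

The algorithm always chooses a cheapest option naming the entry it needs. The supermartingales in its cost do not change between the embedding of $S^+$ and this choice. So, outside the exceptional event, the copies of depth greater than $2\kappa$ in chosen options contribute at most $2\sum_iW_i\le6dn\eps^{-9s}$ to $\sum e_x\omega_x^s$ in expectation. Vertices of depth at most $2\kappa$ have at most $4^\kappa$ copies each, which contribute at most $4^\kappa\cdot3dn\eps^{-9s}$ in expectation. All other reached vertices lie in $S^+$ or in special pieces and have $e_x=1$; they contribute at most $2n\eps^{-9s}$. Markov's inequality now proves Claim~\ref{moments}.

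\medskip
Call $x$ \emph{wild} if $\omega_x>\eps^{-10}$. Since $s\ge5000$, the likely event in Claim~\ref{moments} implies that
\begin{equation}\label{wild}
\omega_x\le n^{0.1}\ \text{ for all }x,\qquad\sum_{x\text{ wild}}e_x\omega_x\le\eps^{s-60}n\le\eps^{100}n.
\end{equation}
Each vertex is wild with probability at most $\eps^s$, and $\E\,\omega_x\le\eps^{-9}$. So by (\ref{weights}), (\ref{marked}) and Markov's inequality, it is also likely that
\begin{equation}\label{wild2}
\sum_{z\in H_i\text{ wild}}w(z)\le\eps|X_i|\ \text{ for all }i\le M_0,\qquad\sum_{z\text{ marked}}\frac{\omega_z}{|B_{h(z)}|}\le\eps^5.
\end{equation}

\medskip\noindent{\bf Typical sequences.}
Let $\mathcal X$ be a fixed multiset of increasing sequences in $V(H^+)$, each of length at most $D$. Let $w_{\mathcal X}(z)$ be the number of members containing $z$, and let $\lambda>0$. Suppose that, for each member $(z_1,\dots,z_k)$, certain sequences in $V$ of length at most $k$ are declared \emph{typical}, subject to two conditions:
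\begin{itemize}
\item the empty sequence is typical;
\item if $(v_1,\dots,v_{j-1})$ is typical, then the vertices $v_j$ for which $(v_1,\dots,v_j)$ is not typical have $\mu_{z_j}$-measure at most $3\rho\exp(-\lambda w_{\mathcal X}(z_j))$.
\end{itemize}
A member is \emph{lost} if its vertices are all embedded, none is wild, and its image is not typical.

\begin{claim}\label{typical}
For $y>0$, the probability that more than $y+\eps^{16}|\mathcal X|$ members are lost is at most $e^{-\lambda y}$.
\end{claim}

If $z$ is embedded and not wild, let $L_z$ count the members whose partial image changes from typical to non-typical when $z$ is embedded. Otherwise put $L_z=0$. Each lost member is counted at least once. Write $w=w_{\mathcal X}(z)$. Then $L_z\le w$, and by (\ref{spread}) the conditional expectation of $L_z$ is at most $3\eps^{-13}\rho we^{-\lambda w}$. Since $e^{\lambda L_z}\le1+\lambda L_ze^{\lambda w}$, the conditional expectation of $e^{\lambda L_z}$ is at most $\exp(3\lambda\eps^{17}w)$. Hence $\E\exp(\lambda\sum_zL_z)\le\exp(\lambda\eps^{16}|\mathcal X|)$, and Claim~\ref{typical} follows from Markov's inequality.

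\medskip\noindent{\bf The ordinary pieces.}
Fix an ordinary piece and an option, and work with the copies belonging to it. Let $\mathcal X$ contain the sequence of parents of each minor core vertex (type $1$), the sequence of parents of each major core vertex (type $2$), and the sequence of all neighbours of each buffer (type $3$). Then $|\mathcal X|\le2m$ and $w_{\mathcal X}\le2\Delta$. If a member of type $\iota$ has image $Q$, then $(\iota,Q)$ is a test of the frame of this option.

The request is not known in advance, so we take a union bound over small samples from it. A \emph{sample} is a triple $(Y^1,Y^2,Y^3)$ of sequences of $\lceil1/\eps\rceil$ vertices of $G$. A test $(\iota,Q)$ \emph{fails} the sample if less than a $2\gamma$ proportion of the entries of $Y^\iota$ lie in its target. The sample is \emph{admissible} if the tests failing it have total weight at most $\rho^D/2$.

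Fix an admissible sample. For a member of type $\iota$ and length $k$, call a sequence of length $j$ typical if its uniformly random extension $Q\in V^k$ gives a failing test $(\iota,Q)$ with probability at most $\rho^{k-j}/2$. By admissibility and Markov's inequality, the two conditions above hold with $\lambda=1/(2\Delta)$. A typical sequence of length $k$ does not give a failing test. Apply Claim~\ref{typical} with $y=\eps^{16}m$. There are at most $M2^\ell n^{3\lceil1/\eps\rceil}$ choices of piece, option and sample, while $\lambda y=\eps^{-964}(\log n)/2$. So it is likely that, for every such choice, at most $3\eps^{16}m$ members are lost.

Fix an outcome in which this and (\ref{wild}) hold. Consider a piece whose request has been issued, with its chosen option. Call a member of $\mathcal X$ \emph{poor} if it is fully embedded and its test has value less than $\gamma$. Draw a sample at random, taking the entries of $Y^\iota$ independently from $\zeta^\iota$. By Hoeffding's inequality, a test of value at least $3\gamma$ fails with probability at most $\exp(-2\gamma^2/\eps)\le\rho^{D+1}$. Likewise, a test of value less than $\gamma$ fails with probability at least $1-\rho^{D+1}$.

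As the frame suits the request, the expected weight of failing tests is at most $(3D+4)\rho^{D+1}\le\rho^D/8$. So the sample is admissible with probability at least $3/4$. With probability at least $3/4$, at least half of the poor members without wild vertices give failing tests, and these members are lost. Some sample has both properties, so there are at most $6\eps^{16}m$ poor members without wild vertices. By (\ref{wild}), at most $2\eps^{100}n$ members contain a wild vertex. Thus
\begin{equation}\label{poor}
\text{each chosen option has at most $7\eps^{16}m$ poor members.}
\end{equation}
Note that every core vertex of an ordinary piece that is reached but not steered gives a poor member.

\medskip\noindent{\bf The algorithm does not halt.}
By (\ref{poor}), at most $M\eps^{15}m+|S^+|+\Lambda^2m\le4\eps^{15}n$ vertices are reached and not steered. Summing over these vertices and using (\ref{wild}) and (\ref{wild2}), we get
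\begin{equation}\label{budget}
\sum_x\frac1{|C(x)|}\le4\eps^{15}\eps^{-10}+\eps^{100}+\eps^5\le\eps^4.
\end{equation}
Fix $Y\in\mathcal Y$. Given the history, a vertex $x$ that is embedded in $U$ lands in $Y$ with probability at most $q_x=4|Y\cap U|/(\eps|C(x)|)$. Let $Z$ be the number of used vertices in $Y\cap U$. Then $\exp(Z-2\sum q_x)$ is a supermartingale, where the sum is over the vertices embedded in $U$ so far. On the event (\ref{budget}) we have $\sum q_x\le|Y\cap U|/8$. So the probability that (\ref{budget}) holds and $Z>|Y\cap U|/2$ is at most $\exp(-|Y\cap U|/4)\le\exp(-\eps\sqrt n/8)$. By a union bound, it is likely that (\ref{budget}) implies that
\begin{equation}\label{half}
\text{for each $Y\in\mathcal Y$, at most half of $Y\cap U$ is ever used.}
\end{equation}
By (\ref{wild}) and $(\alpha_1)$, every reached vertex has $|C(x)|\ge n^{0.8}$. Hence $C(x)\in\mathcal Y$, and the algorithm does not halt.

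Restrict $\phi$ to the selected copy of $H$, and let $J_i$ be the set of steered vertices of $H_i$. Then $\phi$ is a homomorphism satisfying $(\gamma_1)$, and (\ref{poor}) gives $(\gamma_2)$ and $(\gamma_3)$.

\medskip\noindent{\bf The special pieces.}
It remains to prove $(\gamma_4)$, so let $n\ge1/\sigma$. Fix $v\in V$. By $(\alpha_4)$, fix $i\le M_0$ such that the set $A=A_{r(i)}$ of the $i$th special frame has $u_A(N(v))\ge\alpha$. Let $\mathcal X$ contain the sequence $(z_1,\dots,z_k)$ of parents of $y$ once for each pair $(x,y)$ with $x\in X_i$ and $y\in N_H(x)$. Then $|\mathcal X|\le D|X_i|$ and $w_{\mathcal X}=w$ on $H_i$. For such a member put $f_j=f_{B_{h(z_j)}}$, and call $(v_1,\dots,v_j)$ typical if
$$\big|\langle g,\ 1_{N(v_1,\dots,v_j)}f_{j+1}\cdots f_k-f_1\cdots f_k\rangle\big|\le j\eps\qquad\text{for }g=1_A\text{ and }g=1_{A\cap N(v)}.$$
Apply $(\alpha_3)$ to the two functions $g1_{N(v_1,\dots,v_{j-1})}f_{j+1}\cdots f_k$. It shows that the non-typical extensions of a typical sequence have measure at most $\rho_{h(z_j)}$. This is at most $3\rho\exp(-\lambda_iw(z_j))$, by (\ref{weights}) and the choice of levels. So Claim~\ref{typical}, with $y=\eps|X_i|$, shows that at most $2\eps|X_i|$ members are lost, except with probability $n^{-2}$.

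Suppose that the parents of $y$ have a typical image. By $(\alpha_2)$, on $A$ the product $f_1\cdots f_k$ lies between $F$ and $3F$ for some $F\ge(\alpha/2)^D$. Since $D\eps\le\alpha Fu(A)/2$, we get
$$u(C(y)\cap N(v))\ge\alpha Fu(A)/2\qquad\text{and}\qquad u(C(y))\le4Fu(A).$$
In particular $C(y)\cap N(v)\in\mathcal Y$. If at most half of $C(y)\cap N(v)\cap U$ is used when $y$ is embedded, then $\phi(y)\in N(v)$ with conditional probability at least $\alpha/64\ge p$.

Call a neighbour $y$ of $X_i$ \emph{successful} if $\phi(y)\in N(v)$, if $y$ is never embedded, if its parents have a non-typical image, or if more than half of $C(y)\cap N(v)\cap U$ is used before $y$. Given the history, each $y$ is successful with probability at least $p$. We compare with independent indicators and use McDiarmid's inequality, noting that $\sum_y|N_H(y)\cap X_i|^2\le2\sigma_1\Delta D|X_i|$. At least $p^D|X_i|/2$ vertices of $X_i$ have only successful neighbours, except with probability
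$$\exp\Big(-\frac{p^{2D}|X_i|}{4\sigma_1\Delta D}\Big)\le\exp\Big(-\frac{p^{2D}m}{80D\Delta}\Big)\le n^{-2}.$$
So it is likely that these two conclusions hold for every $v$. By (\ref{wild2}), at most $3\eps|X_i|$ members of $\mathcal X$ then have non-typical images. In view of (\ref{half}), $v$ lies in $N_x$ for at least $(p^D/2-3\eps)|X_i|\ge\sigma n$ vertices $x\in X_i$.

All the likely events above hold simultaneously with positive probability, which proves the lemma.
\end{proof}

\section{The Covering lemma}
A \emph{response} to a request $(P,P',u)$ is a non-empty set $J$ of at most $m$ vertices that is the disjoint union of a subset of $P$ and a subset of $P'$, the latter of size at least $(1/2-\eta)|J|$.

\begin{lemma}[Covering lemma]\label{cover}
Start with a set of at least $(1-\xi)n$ \emph{free} vertices of $G$. In each round we must name a request $(P,P',u)$ with $P$ and $P'$ free, after which the vertices of an arbitrary response cease to be free. There is a strategy that can continue as long as at least $\eps n$ vertices are free.
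\end{lemma}

\begin{proof}
Put $K=\xi^{-2}$. A \emph{weighting} of $F\subseteq V$ is a symmetric function $W:F\times F\to[0,K]$ supported on edges of $G$. Write $\E_{w\in F}$ for the average over $F$, and put $d_F(v)=\E_{w\in F}W(v,w)$.

\medskip\noindent{\bf Finding regular weightings.}
For a sequence of $\lceil\xi^{-2}\log n\rceil$ vertices, let $T^*$ be the set of vertices adjacent to at most a $2\xi$ proportion of its entries. Let $\mathcal T$ consist of all the sets $N(v)$, $T^*$, $N(v)\cap T^*$ and, for non-empty $T^*$, $\Gamma(T^*)$. Then $\log|\mathcal T|\le3\xi^{-2}\log^2n$. A random partition therefore splits the free vertices into \emph{parts} $F_1,F_2,\dots$, of sizes between $\eps n/2$ and $\eps n$, with $|u_{F_i}(Y)-u(Y)|\le2\xi$ for all $i$ and all $Y\in\mathcal T$.

Let $F$ be obtained from a part by adding at most $\xi\eps n$ vertices. Then $|u_F(Y)-u(Y)|\le4\xi$ for all $Y\in\mathcal T$. We claim that $F$ has a weighting with $d_F\equiv1$. By the max-flow min-cut theorem, followed by symmetrisation, it suffices to show that
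$$Ke(S,T)\ge|F|(|S|+|T|-|F|)\qquad\text{for all }S,T\subseteq F.$$
We may assume that $|S|\le|T|$ and $|S|+|T|>|F|$, and it is enough to prove $e(S,T)\ge\xi^2|S||F|$.

If $u_F(S)\le\alpha$, then $u_F(T)\ge1-\alpha$. Every vertex then has at least $2\alpha|F|$ neighbours in $T$, and we are done. So let $u_F(S)>\alpha$. By Hoeffding's inequality, some sequence of $\lceil\xi^{-2}\log n\rceil$ vertices of $S$ estimates every $u_S(N(v))$ to within $\xi$. Its set $T^*$ satisfies $u_S(N(v))\le3\xi$ for $v\in T^*$, and $u_S(N(v))\ge\xi$ for $v\notin T^*$. So we are done if $u_F(T\setminus T^*)\ge\xi$.

Otherwise $u(T^*)\ge u_F(T)-5\xi\ge1/3$. Fact~\ref{exp} then gives $u(\Gamma(T^*))\ge1-u_F(S)+\alpha-5\xi$, and hence $u_F(S\cap\Gamma(T^*))\ge\alpha/2$. Each $v\in\Gamma(T^*)$ has $u_F(N(v)\cap T^*)\ge\alpha/3-4\xi\ge\alpha/4$. Thus $\alpha^2|F|^2/8\le e(S,T^*\cap F)\le3\xi|F|^2$, a contradiction. This proves the claim.

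\medskip\noindent{\bf One round.}
For a weighting $W$ of a set $F$, put
$$\psi(x)=\sqrt{(x-1)^2+\eta^2},\qquad\Psi=\Psi(F)=\E_{v\in F}\,\psi(d_F(v))\ge\eta.$$
Suppose that $|F|\ge\xi\eps n$ and $\Psi\le1/100$. We will find a request $(P,P',u)$ inside $F$ such that, with the same $W$, every response $J$ satisfies
\begin{equation}\label{potential}
\Psi(F\setminus J)\le(|F|/|F\setminus J|)^{100}\,\Psi(F).
\end{equation}

Put $z=|J|/|F\setminus J|\le\eta^2/K^2$, so that $u_{F\setminus J}=u_F+z(u_F-u_J)$. Removing $J$ changes each $d_F(v)$ by at most $zK$. Since $|\psi'|\le1$ and $|\psi''|\le1/\eta$, Taylor's theorem gives
\begin{equation}\label{taylor}
\Psi(F\setminus J)\le\Psi+z\big(\bar g-\E_{w\in J}\,g(w)\big)+3z^2K^2/\eta,
\end{equation}
where $g(w)=\psi(d_F(w))+\E_{v\in F}W(v,w)\psi'(d_F(v))$ and $\bar g=\E_{w\in F}\,g(w)$.

Let $F^-=\{v\in F:d_F(v)\le2\}$. On $F^-$ we have $|g|\le4$. On $F\setminus F^-$ we have $1\le\psi(d_F)$, $d_F\le2\psi(d_F)$ and $|g|\le3\psi(d_F)$. In particular $|\bar g|\le5$. Split $F^-$ into at most $9/\eta$ classes, on each of which $g$ varies by at most $\eta$. Call a pair $(S,T)$ of classes, possibly equal, \emph{dense} if $|S|,|T|\ge p|F|$ and $e(S,T)\ge2p|S||T|$.

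Let $W'$ agree with $W$ on dense pairs and vanish elsewhere, and put $d'(v)=\E_{w\in F}W'(v,w)$. The weight removed lies at vertices outside $F^-$, at small classes, or on pairs of density below $2p$. So, averaging over $F$,
$$\E|d'-d_F|\le4\Psi+36p/\eta+2pK\le5\Psi,\qquad\text{and hence}\qquad\E|d'-1|\le6\Psi.$$
Treating $F^-$ and $F\setminus F^-$ separately, we obtain
$$\E_{v,w\in F}W'(v,w)\Big(\frac{g(v)+g(w)}2-\bar g\Big)=\E\big[(d'-1)(g-\bar g)\big]\ge-54\Psi-8\Psi.$$
As $\E\,d'\ge0.94$, there is an edge $vw$ in a dense pair with $g(w)\ge g(v)$ and $(g(v)+g(w))/2\ge\bar g-66\Psi$.

Let $P'$ be the class of $w$. Let $P$ consist of the vertices in the class of $v$ with at least $p|P'|$ neighbours in $P'$. Both sets have size at least $p^2|F|\ge\eps^2n$, so $(P,P',u)$ is a request. Every response satisfies
$$\E_{x\in J}\,g(x)\ge(g(v)+g(w))/2-9\eta\ge\bar g-75\Psi.$$
So (\ref{taylor}) gives $\Psi(F\setminus J)\le(1+78z)\Psi$, which implies (\ref{potential}).

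\medskip\noindent{\bf The strategy.}
Treat the parts in order. Let $F$ be the next part together with the fewer than $\xi\eps n$ vertices left from the earlier parts. Choose a weighting with $d_F\equiv1$, so that $\Psi(F)=\eta$. Use the requests just described until fewer than $\xi\eps n$ vertices of $F$ remain. This is possible, since (\ref{potential}) keeps $\Psi$ below $\eta(2/\xi)^{100}\le1/100$ until then. After the last part, fewer than $\eps n$ vertices are free.
\end{proof}

\section{Completing the proof}
\begin{proof}[Proof of Theorem~\ref{main}]
Take $U$ and $M_0$ from Lemma~\ref{emb}, and put $n_0=\lceil3\eps n\rceil$. We describe a rule for that lemma. We need only do so for partial homomorphisms that satisfy $(\gamma_1)$--$(\gamma_3)$ on the earlier pieces. On all other maps the rule may return $(V\setminus U,V\setminus U,u)$.

Along with $\phi$, we maintain an injective partial embedding $\phi'$. It agrees with $\phi$, except that some buffers are moved or removed. As the buffers form an independent set, these changes do not affect the sets $N_x$. A vertex of $G$ is \emph{free} if it lies neither in $U$ nor in the current image of $\phi'$. All requested sets will be free, so $(\gamma_1)$ and $(\gamma_2)$ keep $\phi'$ injective. Call a buffer $x\in J_i$ \emph{useful} if $\zeta_i(N_x)\ge\gamma$. Each piece $H_i$ with $i>M_0$ has at least $|H_i|/4$ useful buffers.

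\medskip\noindent{\bf Stage 1: setting buffers aside.}
Request $(F,F,u)$, where $F$ is the current set of free vertices, until the pieces served have total size at least $\gamma^4n$. At most $2\gamma^4n$ vertices are non-free during this stage, so these are valid requests. Let $X$ be the set of useful buffers obtained. Then $|X|\ge\gamma^4n/4$, and $|N_x|\ge\gamma n$ for $x\in X$.

We use the argument for paths of length three from~\cite{SSV}. Call $(x,x')\in X^2$ \emph{bad} if $|N_x\cap N_{x'}|<\gamma^3n/16$. For a uniformly random $v\in V$, put $Y=\{x\in X:v\in N_x\}$ and let $B$ count the bad pairs in $Y^2$. Then $\E|Y|^2\ge\gamma^2|X|^2$ and $\E B\le\gamma^3|X|^2/16$. So we can fix $v$ with $|Y|^2-8B/\gamma\ge\gamma^2|X|^2/2$. It follows that $|Y|\ge\gamma^5n/8$, and that at least half of the $x\in Y$ form bad pairs with at most $\gamma|Y|/4$ vertices of $Y$. Let $X_0$ consist of $n_0$ such vertices $x$. Let $S_0$ be the set of vertices of $G$ lying in $N_{x'}$ for at least $\gamma|Y|/2$ vertices $x'\in Y$. By double counting, $|S_0|\ge\gamma n/2$.

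Remove $Y$ from the domain of $\phi'$. Then place the vertices $x'\in Y\setminus X_0$ again, one at a time, each at a uniformly random free vertex of $N_{x'}$. For $x\in X_0$ and $w\in S_0$, at least $\gamma|Y|/4-n_0\ge\gamma^6n/40$ of these $x'$ satisfy $w\in N_{x'}$ and do not form a bad pair with $x$. Each of them lands in $N_x$ with conditional probability at least $\gamma^3/32$. By Chernoff's bound and a union bound, we can fix an outcome such that
\begin{equation}\label{root}
|\{x'\in Y\setminus X_0:\ \phi'(x')\in N_x,\ w\in N_{x'}\}|\ge n_0\qquad\text{for all }x\in X_0,\ w\in S_0.
\end{equation}
The vertices of $X_0$ stay unembedded until the end.

\medskip\noindent{\bf Stage 2: building routes to $S_0$.}
Put $S_j=\Gamma^j(S_0)$, so that $S_{2r_0}=V$. We run phases $j=1,\dots,r_0$. Each phase lasts until the pieces served in it have total size at least $\gamma^2n$. So at most $3r_0\gamma^2n\le\alpha^2\gamma n/8$ vertices are non-free during this stage.

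Phase $j$ uses multiplicative weights. For $v\in S_{2j}$, let $c(v)$ count the useful buffers $x$ obtained so far in this phase with $v\in N_x$. Let $\zeta$ be the probability measure on $S_{2j}$ proportional to $e^{-c(v)/m}$. Let $P'$ be the free part of $S_{2j-2}$. Let $P$ consist of the free vertices $v\in S_{2j-1}$ with $\zeta(N(v))\ge\alpha/2$.

We check that $(P,P',\zeta)$ is a request. We have $\zeta\le\alpha^{-1}e^{n/m}u\le\exp(\eps^{-21})u$ and $|P'|\ge\gamma n/4$. Every vertex of $S_{2j-1}=\Gamma(S_{2j-2})$ has at least $\alpha|P'|/2$ neighbours in $P'$. As $\zeta$ is supported on $\Gamma(S_{2j-1})$, the mean of $\zeta(N(v))$ over $S_{2j-1}$ is at least $\alpha$. Hence $|P|\ge\alpha|S_{2j-1}|/2-\alpha^2\gamma n/8\ge\alpha^2n/4$.

A piece $H_i$ served by this request increases each $c(v)$ by at most $m$, and the $\zeta$-average of the increases is at least $\gamma|H_i|/4$. Since $e^{-y}\le1-y/2$ on $[0,1]$, the sum $\sum_{v\in S_{2j}}e^{-c(v)/m}$ is multiplied by at most $1-\gamma|H_i|/(8m)$. At the end of the phase it is at most $n\exp(-\gamma^3n/(8m))$.

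Let $Z$ be the set of vertices $v$ such that, for some $j$, we have $v\in S_{2j}$ and $c(v)\le\gamma^3n/16$ at the end of phase $j$. Then
$$|Z|\le r_0n\exp(-\gamma^3\eps^{-20}/16)\le\sigma n/2.$$
Since $\gamma^3n/16-|Z|\ge n_0$, we conclude that
\begin{equation}\label{route}
\text{each $v\in S_{2j}\setminus Z$ lies in $N_x$ for at least $n_0$ buffers $x$ of phase $j$ with $\phi'(x)\in S_{2j-2}\setminus Z$.}
\end{equation}

\medskip\noindent{\bf Stage 3: embedding the remaining pieces.}
At least $(1-\xi)n$ vertices are still free. For all remaining pieces, follow the strategy of Lemma~\ref{cover}. By $(\gamma_2)$, each set $\phi(J_i)$ is a response. As $X_0$ is unembedded, at least $n-|U|-(n-n_0)\ge\eps n$ vertices are free at all times. So the strategy provides a request for every piece.

This completes the definition of the rule. Lemma~\ref{emb} now yields an embedding $\phi'$ of $H-X_0$ satisfying (\ref{root}), (\ref{route}) and $(\gamma_4)$.

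\medskip\noindent{\bf Absorbing the leftover.}
Let $L$ be the set of the $n_0$ vertices of $G$ outside the image of $\phi'$. If $v\in L\cap N_x$ for an embedded buffer $x$, then we may move $x$ to $v$. This keeps $\phi'$ an embedding, and replaces $v$ in $L$ by the old position of $x$.

First we make $L$ disjoint from $Z$. If $n<1/\sigma$, then $Z$ is empty. Otherwise, by $(\gamma_4)$, each $v\in L\cap Z$ lies in $N_x$ for at least $\sigma n-|Z|\ge|Z|$ buffers $x\in H_1\cup\dots\cup H_{M_0}$ with $\phi'(x)\notin Z$. Greedily move distinct such buffers onto $L\cap Z$.

Now $L\subseteq S_{2r_0}\setminus Z$. For $j=r_0,\dots,1$ in turn, use (\ref{route}) to move $n_0$ distinct buffers of phase $j$ onto $L$, so that the new set $L$ lies in $S_{2j-2}\setminus Z$. We end with $L\subseteq S_0$.

Finally, pair the vertices of $X_0$ with those of $L$. By (\ref{root}), we can choose distinct vertices $x'\in Y\setminus X_0$, one for each pair $(x,w)$, with $\phi'(x')\in N_x$ and $w\in N_{x'}$. Move $x'$ to $w$, and place $x$ at the old position of $x'$. The result is a copy of $H$ in $G$.
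\end{proof}

\end{document}
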